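\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\mbar}{\overline{m}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of existence for Kirchhoff equations with strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two existence theorems of Ghisi and Gobbino for Kirchhoff equations damped by a power $A^{\sigma}$ of the elastic operator. The first gives global solutions in the energy space when $\sigma>1/2$. The second gives local solutions, global for small data, when $0<\sigma\leq 1/2$.

One differential inequality shows that the energy of Galerkin approximations at each frequency is bounded by a multiple of its initial value. Ascoli's theorem and dominated convergence then produce the solution.

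The argument also extends the first theorem to $\sigma=1/2$, with arbitrary data and any continuous nonnegative nonlinearity.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L72, 35L80, 35L90.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a separable real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a nonnegative self-adjoint operator on $H$ with arbitrary spectrum. Given $\delta>0$, $\sigma>0$ and $m:[0,+\infty)\to[0,+\infty)$, we study the Cauchy problem
\begin{gather}
u''(t)+2\delta A^{\sigma}u'(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=0,\label{eqn}\\
u(0)=u_{0},\qquad u'(0)=u_{1}.\label{data}
\end{gather}
For $A=-\Delta$ this is Kirchhoff's model of a vibrating string or membrane, with a friction that grows with the frequency. We first recall what is known about it.

\paragraph{\textmd{\emph{Equations without damping}}}

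When $\delta=0$, the classical local theory \cite{bernstein,ap} requires a positive Lipschitz function $m$ and data in $D(A^{3/4})\times D(A^{1/4})$. These hypotheses make the coefficient $c(t)=m(|A^{1/2}u(t)|^{2})$ Lipschitz continuous. For rougher coefficients, Colombini, De Giorgi and Spagnolo \cite{dgcs} showed that even the linear equation $u''+c(t)Au=0$ can lose all Sobolev regularity at once.

\paragraph{\textmd{\emph{Equations with strong damping}}}

For $\sigma=1$ and sufficiently regular, possibly degenerate $m$, global existence is due to Nishihara \cite{nishihara} and, in the energy space, to Matos and Pereira \cite{mp}. Chueshov \cite{chueshov} treats a wider class of models with $\sigma=1$. Medeiros and Milla Miranda \cite{mm} constructed global weak solutions in bounded domains for $0<\sigma\leq1$ and positive continuous $m$.

The results we reprove are those of Ghisi and Gobbino \cite{gg}, who identified two regimes.
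\begin{itemize}
\item If $\sigma>1/2$, all data in $D(A^{1/2})\times H$ give a global solution, for every continuous $m\geq0$.
\item If $0<\sigma\leq1/2$ and $\inf m>0$, there are local solutions, global for small data, in $D(A^{\alpha+1/2})\times D(A^{\alpha})$. Here $\alpha<1/4$ is tied to $\sigma$ and to the continuity modulus of $m$.
\end{itemize}
Their proof, the only one we know of, applies Schauder's theorem to the coefficient $c(t)$. It uses the well-posedness and smoothing theorems of the companion paper \cite{gg-lin}, a theory of continuous dependence on $c(t)$, and interpolation spaces built to fit each initial datum. It then justifies energy identities for weak solutions and concludes by continuation.

\paragraph{\textmd{\emph{Overview of the technique}}}

We need none of these steps. Let $e_{n}(t,\xi)$ be the energy density of a Galerkin approximation at the point $\xi$ of the spectral representation of $A$, and let $e_{0}(\xi)$ be that of the data. We prove the single estimate
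\begin{equation}
e_{n}(t,\xi)\leq Ke_{0}(\xi),\label{goal}
\end{equation}
with $K$ independent of $n$ and $\xi$. Once it is known, dominated convergence gives the equicontinuity of the coefficients, the passage to the limit, and the continuity of the solution in the phase space of the data. It also settles the borderline value of $\alpha$, for which the interpolation spaces of \cite{gg} were designed.

Estimate \eqref{goal} comes from one inequality for a scalar equation, namely \eqref{key} below. Integrated over all frequencies, it bounds the approximations in the energy space. At a fixed frequency, it gives \eqref{goal} as soon as $c(t)$ is close enough to a function $\gamma(t)$ that varies slowly enough. For $\sigma\geq1/2$ we take for $\gamma$ the positive part of a polynomial in $|A^{1/2}u(t)|^{2}$. For $\sigma<1/2$ we take a time average of $c(t)$.

Several ingredients are borrowed, although we prove all that we use.
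\begin{itemize}
\item Energies with a regularized coefficient go back to \cite{dgcs}. For $\sigma\leq1/2$ our energy is that of \cite{gg-lin}, and Lemma~\ref{lemma:sub} is a version of \cite[Theorem~3.2]{gg-lin} with cruder constants.
\item The correction of the Hamiltonian by $\langle A^{1-\sigma}u,u'\rangle$ appears in \cite[Section~6]{gg}, and for $\sigma=1$ in \cite{chueshov}.
\item The link between the spectral decay of $u$ and the time regularity of $|A^{1/2}u|^{2}$ is from \cite[Section~5]{gg}.
\item Galerkin approximations are mentioned in \cite{gg} as an alternative to the fixed point, and are used for undamped equations in \cite{gg-gap}. Bootstrapping a bound like \eqref{goal} is in the spirit of Tao's frequency envelopes \cite{tao}.
\end{itemize}

\paragraph{\textmd{\emph{Conclusions}}}

Both main theorems of \cite{gg} are obtained in full. The exponent $\sigma=1/2$ is covered by the argument for $\sigma>1/2$, so that it requires neither small data, nor strict hyperbolicity, nor a bound on $m$ in terms of $\delta$. This provides the unified statement whose existence is suggested in \cite[Remark~2.6]{gg}. We have not found it in the literature for degenerate $m$.

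\paragraph{\textmd{\emph{Structure of the paper}}}

Section~\ref{sec:statements} contains the statements, and Section~\ref{sec:linear} the estimates for a single frequency. The approximations are introduced in Section~\ref{sec:apriori}, and their limit is taken in Section~\ref{sec:limit}. Section~\ref{sec:proofs} proves \eqref{goal} in the two regimes.

\section{Notation and main results}\label{sec:statements}

\paragraph{\textmd{\emph{Functional spaces}}}

By the spectral theorem (see \cite[Theorem~VIII.4]{rs}, which also holds for real spaces) we may assume that $H=L^{2}(X,d\xi)$ for some finite measure space $(X,d\xi)$, and that $A$ is the multiplication by $\lambda(\xi)^{2}$ for some measurable $\lambda:X\to[0,+\infty)$. Then $A^{\alpha}$ is the multiplication by $\lambda^{2\alpha}$. We fix representatives of the data and set
$$e_{0}:=u_{1}^{2}+\lambda^{2}u_{0}^{2},\qquad
I_{\alpha}:=\int_{X}\lambda^{4\alpha}e_{0}\,d\xi=|A^{\alpha}u_{1}|^{2}+|A^{\alpha+1/2}u_{0}|^{2}.$$
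In particular $I_{0}=|u_{1}|^{2}+|A^{1/2}u_{0}|^{2}$.

Let $J$ be $[0,T]$ or $[0,+\infty)$. A \emph{solution in $J$ of class $\alpha\geq0$} is a function
$$u\in C^{0}\left(J,D(A^{\alpha+1/2})\right)\cap C^{1}\left(J,D(A^{\alpha})\right)$$
that satisfies \eqref{data} and, for every $\varphi\in D(A^{\sigma})\cap D(A^{1/2})$ and every $t\in J$,
\begin{equation}
\frac{d}{dt}\langle u',\varphi\rangle+2\delta\langle u',A^{\sigma}\varphi\rangle
+m\left(|A^{1/2}u|^{2}\right)\langle A^{1/2}u,A^{1/2}\varphi\rangle=0.\label{weak}
\end{equation}

\paragraph{\textmd{\emph{Continuity moduli}}}

We say that $m$ has continuity modulus $\omega$ if $|m(x)-m(y)|\leq\omega(|x-y|)$ for all $x,y\geq0$, where $\omega$ is continuous, nondecreasing, and vanishes only at $0$. (In \cite{gg} the ratio $x/\omega(x)$ is also assumed to be nondecreasing. We do not need this.)

\paragraph{\textmd{\emph{Main results}}}

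With $\sigma>1/2$ and $\alpha=0$, the first statement is \cite[Theorem~2.1]{gg}. The second statement is \cite[Theorem~2.2]{gg}.

\begin{thm}[Supercritical and critical dissipation]\label{thm:sup}
Suppose that
\begin{itemize}
\item $\sigma\geq1/2$ and $\delta>0$,
\item $m:[0,+\infty)\to[0,+\infty)$ is continuous,
\item $(u_{0},u_{1})\in D(A^{\alpha+1/2})\times D(A^{\alpha})$ for some $\alpha\geq0$.
\end{itemize}
Then problem \eqref{eqn}--\eqref{data} has a solution in $[0,+\infty)$ of class $\alpha$.
\end{thm}

\begin{thm}[Subcritical dissipation]\label{thm:sub}
Suppose that
\begin{itemize}
\item $0<\sigma\leq1/2$ and $\delta>0$,
\item $m(x)\geq\mu_{1}>0$ for all $x\geq0$, and $m$ has continuity modulus $\omega$,
\item $(u_{0},u_{1})\in D(A^{\alpha+1/2})\times D(A^{\alpha})$ for some $\alpha\in[0,1/4)$ such that
\begin{equation}
\limsup_{x\to0^{+}}\frac{\omega(x)^{4\alpha}}{x^{1-2\sigma}}<+\infty.\label{limsup}
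\end{equation}
\end{itemize}
Then problem \eqref{eqn}--\eqref{data} has the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Local existence)} For some $T>0$ it has a solution in $[0,T]$ of class $\alpha$.
\item \emph{(Global existence)} There is $\ep_{0}>0$, independent of the data, such that it has a solution in $[0,+\infty)$ of class $\alpha$ whenever $I_{0}+I_{\alpha}\leq\ep_{0}$.
\end{enumerate}
\end{thm}

\begin{rmk}
The function $t\mapsto u(t/\delta)$ solves the same problem with $1$, $m/\delta^{2}$, $u_{1}/\delta$ in place of $\delta$, $m$, $u_{1}$. We therefore assume from now on that $\delta=1$. In Theorem~\ref{thm:sub} we also assume, after decreasing $\mu_{1}$, that $\mu_{1}\leq1$.
\end{rmk}

\section{The linearized equation at one frequency}\label{sec:linear}

In this section $\lambda\geq0$ is a number, $c:[0,T]\to[0,\mu_{2}]$ is continuous, and $w$ is a real solution of
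\begin{equation}
w''+2\lambda^{2\sigma}w'+\lambda^{2}c(t)w=0.\label{ode}
\end{equation}
Its potential energy and its energy are
$$z:=\lambda^{2}w^{2},\qquad e:=(w')^{2}+z.$$
Since $0\leq z\leq e$, we have
\begin{equation}
|z'|\leq\lambda e,\qquad
|z(t)-z(s)|\leq\min\{1,\lambda|t-s|\}\max_{[0,T]}e.\label{z}
\end{equation}
Moreover $e'=-4\lambda^{2\sigma}(w')^{2}+(1-c)z'\leq(1+\mu_{2})\lambda e$, which gives the crude bound
\begin{equation}
e(t)\leq e(s)\exp\big((1+\mu_{2})\lambda(t-s)\big)\qquad\text{for }s\leq t.\label{crude}
\end{equation}

To do better at high frequencies, set
$$b:=\lambda^{2\sigma},\qquad
a:=\begin{cases}\min\{\lambda^{2\sigma},\lambda^{2-2\sigma}\}&\text{if }\lambda\geq1,\\
0&\text{if }\lambda<1,\end{cases}$$
so that $0\leq a\leq b$ and $ab\leq\lambda^{2}$. Define
$$Q:=(w')^{2}+2aww'+2abw^{2},\qquad D:=2b(w')^{2}+2acz.$$
From $2a|ww'|\leq\frac23(w')^{2}+\frac32abw^{2}$ we get
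$$\tfrac13\left((w')^{2}+abw^{2}\right)\leq Q\leq4e.$$
Differentiating $Q$ and using \eqref{ode}, we find the inequality on which the paper rests:
\begin{equation}
Q'+cz'=-(4b-2a)(w')^{2}-2acz\leq-D.\label{key}
\end{equation}
Hence, for any Lipschitz function $\gamma:[0,T]\to[0,\mu_{2}]$, the energy $E:=Q+\gamma z$ satisfies
\begin{equation}
E\leq(4+\mu_{2})e,\qquad
E'\leq-D+|\gamma-c|\,|z'|+|\gamma'|z\quad\text{almost everywhere}.\label{E}
\end{equation}

\begin{lemma}[Supercritical and critical dissipation]\label{lemma:sup}
Let $\sigma\geq1/2$ and $\lambda\geq1$. Then
\begin{equation}
Q\geq e/3,\qquad D\geq2\sqrt{c}\,|z'|.\label{QD}
\end{equation}
If $\gamma$ is Lipschitz and $0\leq\gamma\leq c\leq\gamma+4$ in $[0,T]$, then
$$e(t)\leq3(4+\mu_{2})\exp\left(3\int_{0}^{T}|\gamma'(s)|\,ds\right)e(0)\qquad\forall t\in[0,T].$$
\end{lemma}

\begin{proof}
Here $ab=\lambda^{2}$. Thus $Q\geq e/3$ and $D\geq4\sqrt{abc}\,\lambda|ww'|=2\sqrt{c}\,|z'|$. Since $|\gamma-c|\leq\min\{c,4\}\leq2\sqrt{c}$, inequality \eqref{E} gives $E'\leq|\gamma'|z\leq3|\gamma'|E$. Gronwall's lemma and $e\leq3E$ complete the proof.
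\end{proof}

\begin{lemma}[Subcritical dissipation]\label{lemma:sub}
Let $\sigma\leq1/2$, $\lambda\geq1$ and $0<\mu_{1}\leq1$. Suppose that $c\geq\mu_{1}$ and that
$$|c(t)-c(s)|\leq\mu_{1}\lambda^{2\sigma-1}\qquad\text{whenever }|t-s|\leq1/\lambda.$$
Then $e(t)\leq3(4+\mu_{2})\mu_{1}^{-1}e(0)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Here $a=b$, so $D\geq2\mu_{1}\lambda^{2\sigma}e$. Put $c(s):=c(0)$ for $s<0$, and choose
$$\gamma(t):=\lambda\int_{t-1/\lambda}^{t}c(s)\,ds.$$
Then $\mu_{1}\leq\gamma\leq\mu_{2}$, $|\gamma-c|\leq\mu_{1}\lambda^{2\sigma-1}$ and $|\gamma'|\leq\mu_{1}\lambda^{2\sigma}$. By \eqref{z}, each of the last two terms in \eqref{E} is at most $\mu_{1}\lambda^{2\sigma}e$. Hence $E'\leq0$, and we conclude because $E\geq\mu_{1}e/3$.
\end{proof}

\section{A priori estimates for the approximating problems}\label{sec:apriori}

Let $m\geq0$ be continuous, and let $(u_{0},u_{1})\in D(A^{1/2})\times H$. For integers $n\geq1$ set
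$$m_{n}(x):=n\int_{x}^{x+1/n}m(y)\,dy,\qquad
M_{n}(x):=\int_{0}^{x}m_{n}(y)\,dy,\qquad
\mbar(r):=\max_{[0,r+1]}m.$$
The functions $m_{n}$ are of class $C^{1}$, converge to $m$ uniformly on bounded sets, and satisfy $m_{n}\leq\mbar(r)$ in $[0,r]$. They inherit any lower bound and any continuity modulus of $m$.

The operator $A$ is bounded on the closed subspace $V_{n}$ of functions that vanish where $\lambda>n$. By the Cauchy--Lipschitz theorem in $V_{n}$, equation \eqref{eqn} with $m_{n}$ in place of $m$ has a maximal $C^{2}$ solution $v_{n}$ whose data are the projections of $u_{0}$ and $u_{1}$ onto $V_{n}$. We write
$$g_{n}(t):=|A^{1/2}v_{n}(t)|^{2},\qquad c_{n}(t):=m_{n}(g_{n}(t)).$$

Let $w_{n}(\cdot,\xi)$ be the solution of \eqref{ode} with $\lambda=\lambda(\xi)$ and $c=c_{n}$, whose data are $(u_{0}(\xi),u_{1}(\xi))$ if $\lambda(\xi)\leq n$, and zero otherwise. Then $v_{n}(t)=w_{n}(t,\cdot)$, by uniqueness for the linear equation in $V_{n}$ with coefficient $c_{n}$. We denote by $z_{n}$, $e_{n}$, $Q_{n}$, $D_{n}$ the quantities of Section~\ref{sec:linear} for $w_{n}$, and we note that $e_{n}(0,\xi)\leq e_{0}(\xi)$. For fixed $n$ we may differentiate their integrals over $X$ under the integral sign, thanks to \eqref{crude} and $\lambda\leq n$.

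Finally, we split $g_{n}=g_{n}^{-}+g_{n}^{+}$, where $g_{n}^{-}$ and $g_{n}^{+}$ are the integrals of $z_{n}$ over $\{\lambda<1\}$ and $\{\lambda\geq1\}$. From \eqref{z} we have
\begin{equation}
|(g_{n}^{-})'|\leq|v_{n}'|^{2}+g_{n}^{-}.\label{low}
\end{equation}

\begin{prop}[A priori bound]\label{prop:ap}
Each $v_{n}$ is defined in $[0,+\infty)$, and for all $t\geq0$
\begin{equation}
\int_{X}Q_{n}(t,\xi)\,d\xi+M_{n}(g_{n}(t))+\int_{0}^{t}\!\!\int_{X}D_{n}\,d\xi\,ds
\leq H_{0}:=\big(4+\mbar(I_{0})\big)I_{0}.\label{ap}
\end{equation}
\end{prop}

\begin{proof}
The derivative of $M_{n}(g_{n})$ is $\int_{X}c_{n}z_{n}'\,d\xi$. By \eqref{key}, the left-hand side of \eqref{ap} is therefore nonincreasing, and at $t=0$ it is at most $H_{0}$. In particular $|v_{n}'|^{2}\leq3H_{0}$, so $(v_{n},v_{n}')$ stays bounded in bounded time. The equation in $V_{n}$ is Lipschitz on bounded sets, hence $v_{n}$ is global.
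\end{proof}

\section{Passing to the limit}\label{sec:limit}

We keep the setting of Section~\ref{sec:apriori} and define
$$\rho(h):=\int_{X}\min\{1,\lambda h\}\,e_{0}\,d\xi\qquad(h\geq0).$$
This function is nondecreasing, and $\rho(h)\to0$ as $h\to0^{+}$ by dominated convergence.

\begin{prop}[Domination implies existence]\label{prop:limit}
Let $J$ be $[0,T]$ or $[0,+\infty)$, and let $(u_{0},u_{1})\in D(A^{\alpha+1/2})\times D(A^{\alpha})$ with $\alpha\geq0$. Suppose that for every $S\in J$ there is $K$ such that, for all large $n$,
\begin{equation}
e_{n}(t,\xi)\leq Ke_{0}(\xi)\qquad\forall t\in[0,S],\quad\forall\xi\in X.\label{dom}
\end{equation}
Then problem \eqref{eqn}--\eqref{data} has a solution in $J$ of class $\alpha$.
\end{prop}

\begin{proof}
By \eqref{dom} and \eqref{z}, in $[0,S]$ we have
$$g_{n}(t)\leq KI_{0},\qquad|g_{n}(t)-g_{n}(s)|\leq K\rho(|t-s|).$$
By Ascoli's theorem and a diagonal argument, a subsequence of $g_{n}$ converges locally uniformly in $J$ to some $g$. Along it, $c_{n}\to c:=m(g)$ locally uniformly.

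For each $\xi$, let $w(\cdot,\xi)$ solve \eqref{ode} with this $c$, with $\lambda=\lambda(\xi)$, and with data $(u_{0}(\xi),u_{1}(\xi))$. Solutions of a scalar linear equation depend continuously on its coefficients, so $w_{n}\to w$ and $w_{n}'\to w'$ pointwise in $J\times X$. Hence $w$ is measurable in $\xi$, and $(w')^{2}+\lambda^{2}w^{2}\leq Ke_{0}$ in $[0,S]\times X$.

Set $u(t):=w(t,\cdot)$. Since $(1+\lambda^{4\alpha})e_{0}$ is integrable, dominated convergence shows that $t\mapsto w'(t,\cdot)$ and $t\mapsto\lambda w(t,\cdot)$ are continuous with values in $D(A^{\alpha})$. As $u(t)=u_{0}+\int_{0}^{t}w'(s,\cdot)\,ds$, the function $u$ has the required regularity. Dominated convergence also gives
$$g(t)=\lim_{n}\int_{X}\lambda^{2}w_{n}(t,\xi)^{2}\,d\xi=|A^{1/2}u(t)|^{2},$$
so that $c(t)=m(|A^{1/2}u(t)|^{2})$. Multiplying \eqref{ode} by $\varphi$ and integrating over $X$, we obtain \eqref{weak}. This last step is legitimate because in $[0,S]$ all terms are bounded by a multiple of the integrable function $(\lambda^{2\sigma}+\lambda)|\varphi|\sqrt{e_{0}}$.
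\end{proof}

\section{Proof of main results}\label{sec:proofs}

It remains to verify \eqref{dom}. In both proofs we first show that the coefficients $c_{n}$ are uniformly bounded on bounded intervals. Then \eqref{crude} gives \eqref{dom} where $\lambda<1$, and only the frequencies $\lambda\geq1$ need an argument.

\subsection*{Proof of Theorem~\ref{thm:sup}}

Fix any $S>0$. We work in $[0,S]$.

\paragraph{\textmd{\emph{Size and variation of $g_{n}$}}}

From \eqref{ap} and \eqref{QD} we obtain
$$|v_{n}'|^{2}+g_{n}^{+}\leq3H_{0},\qquad
2\int_{0}^{S}\sqrt{c_{n}}\,|(g_{n}^{+})'|\,dt\leq H_{0}.$$
By \eqref{low} and Gronwall's lemma, $g_{n}^{-}+3H_{0}\leq R:=(I_{0}+3H_{0})\exp(S)$. It follows that $g_{n}\leq R$ and $|(g_{n}^{-})'|\leq R$. Therefore $c_{n}\leq\mu_{2}:=\mbar(R)$, and
\begin{equation}
\int_{0}^{S}\sqrt{c_{n}}\,|g_{n}'|\,dt\leq\frac{H_{0}}{2}+\sqrt{\mu_{2}}\,RS.\label{BV}
\end{equation}

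\paragraph{\textmd{\emph{Choice of $\gamma$}}}

By Weierstrass' theorem there is a polynomial $p$ with $2\leq m-p\leq3$ in $[0,R]$. For large $n$ we have $1\leq m_{n}-p\leq4$ in $[0,R]$. Hence the Lipschitz function
$$\gamma_{n}(t):=\max\{p(g_{n}(t)),0\}$$
satisfies $0\leq\gamma_{n}\leq c_{n}\leq\gamma_{n}+4$. Where $\gamma_{n}>0$ we have $c_{n}\geq1$, and elsewhere $\gamma_{n}'=0$ almost everywhere. Thus
$$|\gamma_{n}'|\leq\Big(\max_{[0,R]}|p'|\Big)\sqrt{c_{n}}\,|g_{n}'|\qquad\text{almost everywhere}.$$
By \eqref{BV}, the integral $\int_{0}^{S}|\gamma_{n}'|\,dt$ is bounded independently of $n$. Lemma~\ref{lemma:sup} now gives \eqref{dom} where $\lambda\geq1$, and Proposition~\ref{prop:limit} applies with $J=[0,+\infty)$.\qed

\subsection*{Proof of Theorem~\ref{thm:sub}}

The case $\sigma=1/2$ is contained in Theorem~\ref{thm:sup}, so let $\sigma<1/2$.

\paragraph{\textmd{\emph{Choice of the constants}}}

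Assumption \eqref{limsup} forces $\alpha>0$. It says that $\omega(x)\leq Lx^{\beta}$ for small $x$, where $\beta:=(1-2\sigma)/(4\alpha)$ and $L$ is a constant. If $\eta>0$ is small enough, independently of the data, then $L\eta^{\beta}\leq\mu_{1}$ and
\begin{equation}
\omega(\eta r^{-4\alpha})\leq\mu_{1}r^{2\sigma-1}\qquad\forall r\geq1.\label{eta}
\end{equation}
Set
$$N:=\frac{3H_{0}}{\mu_{1}},\qquad\mu_{2}:=\mbar(N),\qquad
K:=\frac{3(4+\mu_{2})}{\mu_{1}},\qquad\tau(r):=\frac{\log2}{(1+\mu_{2})r}.$$
Since $M_{n}(x)\geq\mu_{1}x$, estimate \eqref{ap} gives $|v_{n}'|^{2}+g_{n}\leq N$ for all times. Hence $\mu_{1}\leq c_{n}\leq\mu_{2}$, and $|(g_{n}^{-})'|\leq N$ by \eqref{low}. By \eqref{crude}, the energy at a frequency $\lambda\leq r$ at most doubles in time $\tau(r)$.

For $r\geq1$ define
$$\theta(r):=r^{4\alpha}\left(\frac{N}{r}+2K\rho\Big(\frac1r\Big)\right)
=Nr^{4\alpha-1}+2K\int_{X}r^{4\alpha}\min\Big\{1,\frac{\lambda}{r}\Big\}\,e_{0}\,d\xi.$$
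Because $4\alpha<1$, the factor $r^{4\alpha}\min\{1,\lambda/r\}$ is at most $\lambda^{4\alpha}$ and tends to $0$ as $r\to+\infty$. By dominated convergence,
$$\lim_{r\to+\infty}\theta(r)=0,\qquad\text{and moreover}\qquad
\sup_{r\geq1}\theta(r)\leq N+2KI_{\alpha}.$$
So we can choose $\nu\geq1$ such that $\theta(r)\leq\eta$ for all $r\geq\nu$. As $I_{0}\to0$, the constant $N$ tends to $0$ and $K$ remains bounded. Hence there is $\ep_{0}>0$ such that we can take $\nu=1$ whenever $I_{0}+I_{\alpha}\leq\ep_{0}$.

Let $J:=[0,+\infty)$ if $\nu=1$, and $J:=[0,\tau(\nu)]$ if $\nu>1$. By Proposition~\ref{prop:limit}, both parts of the theorem follow if we prove, for every $n$ and every $t\in J$, that
\begin{equation}
e_{n}(t,\xi)\leq Ke_{0}(\xi)\qquad\text{whenever }\lambda(\xi)\geq1.\label{claim}
\end{equation}

\paragraph{\textmd{\emph{Propagation of the bound}}}

Fix $n$. Inequality \eqref{claim} is true at $t=0$. We assume that it holds in $[0,S]$ for some $S\in J$, and we prove it in $J':=[0,S+\tau(n)]\cap J$. Since the step $\tau(n)$ does not depend on $S$, induction then gives \eqref{claim} in the whole of $J$.

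The components with $\lambda>n$ vanish, and the energy of the others at most doubles in time $\tau(n)$. So \eqref{claim} holds in $J'$ with $2K$ in place of $K$. Let $r\geq\nu$, and let $s,t\in J'$ with $|t-s|\leq1/r$. Using $|(g_{n}^{-})'|\leq N$, and applying \eqref{z} to $g_{n}^{+}$, we find
$$|g_{n}(t)-g_{n}(s)|\leq\frac{N}{r}+2K\rho\Big(\frac1r\Big)=\theta(r)r^{-4\alpha}\leq\eta r^{-4\alpha}.$$
Since $m_{n}$ has continuity modulus $\omega$, it follows from \eqref{eta} that
$$|c_{n}(t)-c_{n}(s)|\leq\mu_{1}r^{2\sigma-1}.$$
If $\lambda(\xi)\geq\nu$, we take $r=\lambda(\xi)$, and Lemma~\ref{lemma:sub} gives \eqref{claim} in $J'$. If $1\leq\lambda(\xi)<\nu$, then $J=[0,\tau(\nu)]$, and so $e_{n}\leq2e_{0}\leq Ke_{0}$ in $J$. This completes the inductive step and the proof.\qed

\end{document}
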